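\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\HHH}{\mathbb{H}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\di}{\textnormal{d}}
\newcommand{\dG}{\textnormal{d}\Gamma}
\newcommand{\kF}{k_{\textnormal{F}}}
\newcommand{\BF}{B_{\textnormal{F}}}
\newcommand{\eff}{\textnormal{eff}}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\GS}{\textnormal{GS}}
\newcommand{\HS}{\textnormal{HS}}
\newcommand{\RPA}{\textnormal{RPA}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\norm}[1]{\lVert #1 \rVert}
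\newcommand{\eva}[1]{\langle #1 \rangle}

\title{A Short Proof of the Correlation Energy Formula for the Two-Dimensional Mean-Field Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Casadei and Lill on the two-dimensional mean-field Fermi gas. For $\hat V \ge 0$, the random phase approximation gives the correlation energy to leading order if $|\cdot|\hat V \in \ell^1$, and it gives an upper bound if $|\cdot|\hat V^2 \in \ell^1$. The lower bound uses no bosonization: we compute the density response of the interacting ground state from a commutator identity and integrate over the coupling constant. For the upper bound, we apply a fixed polynomial in finitely many pair operators to the Fermi sea. Neither quasi-bosonic Bogoliubov transformations nor number theoretical estimates are needed.

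\medskip

\noindent Key words: Fermi gas, correlation energy, random phase approximation, linear response

\medskip

\noindent \textit{2020 Mathematics Subject Classification}: 81V74, 81Q10, 82D20.
\end{abstract}

\tableofcontents

\section{Introduction and Main Result}

The random phase approximation (RPA) predicts the correlation energy of a dense Fermi gas~\cite{GB57,Saw57}, and approximate bosonization has turned this prediction into a theorem in several settings. For the 3d mean-field gas, a second-order result by Hainzl, Porta and Rexze~\cite{HPR20} was followed by the full formula, which Benedikter, Nam, Porta, Schlein and Seiringer~\cite{BNPSS20,BNPSS21,BPSS23} obtained by decomposing the Fermi surface into patches. Christiansen, Hainzl and Nam developed a method without patches~\cite{CHN23a} and reached the Coulomb potential~\cite{CHN23b,CHN24}, replacing unitary transformations in the lower bound of~\cite{CHN24} by a completion of squares. The 3d thermodynamic limit is the subject of the recent preprints by Benedikter, Lill, Porta and Schlein~\cite{BLPS26} and by Chen, Ma and Zhao~\cite{CMZ26}.

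In two dimensions, where the formula goes back to Rajagopal and Kimball~\cite{RK77}, the mean-field problem was solved by Casadei and Lill~\cite{CL26}. Their proof combines patches and two quasi-bosonic Bogoliubov transformations with a three-scale estimate of the non-bosonizable terms and bounds on lattice points in circles, lunes and intersections of annuli.

\medskip

The purpose of this article is to prove their theorem without these tools. The system consists of $N$ spinless fermions on $\TTT^2 \coloneqq [0,2\pi]^2$ with periodic boundary conditions. Its Hamiltonian on $L^2(\TTT^2)^{\otimes_{\mathrm a} N}$ is
\begin{equation} \label{eq:HN}
	H_N \coloneqq \hbar^2 \sum_{j=1}^N (-\Delta_{x_j}) + \frac 1N \sum_{1 \le i<j \le N} V(x_i-x_j) \;, \qquad \hbar \coloneqq N^{-\frac 12} \;,
\end{equation}
and we write $\hat V(k) \coloneqq \int_{\TTT^2} V(x) e^{-ik\cdot x}\, \di x$. Our potentials lie in $L^2(\TTT^2)$, so $H_N$ is self-adjoint and bounded from below. As in~\cite{CL26}, the limit $N \to \infty$ is taken along closed shells: for each $N$ we fix a Fermi momentum $\kF$ with
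\begin{equation}
	N = |\BF| \;, \qquad \BF \coloneqq \{ p \in \ZZZ^2 ~|~ |p| < \kF \} \;.
\end{equation}
Then $\kF = \kappa N^{\frac 12} + \cO(1)$ with $\kappa \coloneqq \pi^{-\frac 12}$. The \emph{Fermi sea} $\psi_\FS$ is the Slater determinant of the plane waves $e_p(x) \coloneqq (2\pi)^{-1} e^{ip\cdot x}$, $p \in \BF$. We compare the two energies
\begin{equation}
	E_\GS \coloneqq \inf \sigma(H_N) \;, \qquad E_\FS \coloneqq \eva{\psi_\FS, H_N \psi_\FS} \;.
\end{equation}

\begin{theo}[Correlation energy, cf.~{\cite[Theorem~1.1]{CL26}}] \label{thm:main}
Suppose that $\hat V(k) = \hat V(-k) \ge 0$ and $\sum_{k \in \ZZZ^2} |k| \hat V(k)^2 < \infty$. With $F(x) \coloneqq \log(1+x) - x$, set
\begin{equation} \label{eq:ERPA}
	E^\RPA \coloneqq \hbar\kappa \sum_{k \in \ZZZ^2} \frac{|k|}{\pi} \int_0^\infty F\bigg( \frac{\hat V(k)}{4\pi} \Big( 1 - \frac{\lambda}{\sqrt{\lambda^2+1}} \Big) \bigg) \di\lambda \;.
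\end{equation}
Then $-C N^{-\frac 12} \le E^\RPA \le 0$ and
\begin{equation} \label{eq:main_upper}
	E_\GS \le E_\FS + E^\RPA + o(N^{-\frac 12}) \;.
\end{equation}
If in addition $\sum_{k \in \ZZZ^2} |k| \hat V(k) < \infty$, then
\begin{equation} \label{eq:main}
	E_\GS = E_\FS + E^\RPA + o(N^{-\frac 12}) \;.
\end{equation}
\end{theo}

\begin{proof}
The size and sign of $E^\RPA$ are given by~\eqref{eq:gamma}. Since $\kF/N = \hbar\kappa(1+o(1))$, Proposition~\ref{prop:upper} yields~\eqref{eq:main_upper}, and Proposition~\ref{prop:lower} supplies the matching lower bound.
\end{proof}

\begin{remarks}
\begin{enumerate}

\item \emph{What makes the proof short.} For the lower bound, we never split the Fourier modes $\rho_l$ of the density into bosonizable and non-bosonizable parts. We work with a one-body operator $A$ whose symbol is \emph{smooth across the Fermi surface}. Its commutator with $\rho_l$ is then a sum of $N$ terms of size $N^{-1}$, which is almost constant as soon as most particles lie in the Fermi ball. This closes the equation of motion for $A$ and determines the density response at frequencies of order $\kF$. Lower frequencies need no analysis, because they contribute with the favorable sign.

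For the upper bound, we let $N \to \infty$ while both the number of modes and the number of excitations stay fixed. All bosonization errors are then controlled by one commutator estimate.

\item \emph{Origin of the ideas.} Recovering the energy from the response function by a coupling constant integration is the dielectric formulation of Nozi\`eres and Pines~\cite{NP58}, and deriving the RPA response from a linearized equation of motion is equally classical~\cite{EC59}. Our contribution is the error estimate in the interacting ground state; we are not aware of an earlier rigorous version of this route. The Onsager-type argument in Lemma~\ref{lem:apriori} is taken from~\cite{BPSS23,CHN23a,CL26}. Transferring bosonic states to fermions goes back to Usui~\cite{Usu60}, and a truncated squeezed state is used in this way in~\cite{CMZ26}. The collective pair operators, the parity argument in Lemma~\ref{lem:trial_energy} and the integral formula for the trace are adapted from~\cite{BNPSS20}. No result of these papers is assumed below.

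\item \emph{Hypotheses and error terms.} In~\cite{CL26}, the upper bound requires $\sum_k |k|^{2-b}\hat V(k)^2 < \infty$ for some $b \in (0,1)$. This implies our hypothesis, so Theorem~\ref{thm:main} contains their main theorem, including the upper bound for $\hat V(k) \sim |k|^{-2}$. We do not prove a lower bound for that potential. We also do not track rates, whereas~\cite[Proposition~8.2]{CL26} states a power-law error for the lower bound.

\end{enumerate}
\end{remarks}

\noindent Section~\ref{sec:def} fixes the notation and states two elementary lemmas. Sections~\ref{sec:apriori} and~\ref{sec:response} contain the a priori bounds and the response computation behind the lower bound. The trial states are treated in Section~\ref{sec:trial}, and both bounds are concluded in Section~\ref{sec:proof}. The only lattice point count is carried out in Appendix~\ref{app:lune}.

\section{Mathematical Definitions}
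\label{sec:def}

Let $a_p^*, a_p$ be the fermionic creation and annihilation operators of $e_p$. For a one-particle operator $Z$, let $\dG(Z) \coloneqq \sum_{j=1}^N Z_j = \sum_{p,q} \eva{e_p, Z e_q} a_p^* a_q$. For $k \in \ZZZ^2_* \coloneqq \ZZZ^2 \setminus \{0\}$, we set $v_k \coloneqq (2\pi)^{-2} \hat V(k)$ and define the density mode, the lune and the pair energy by
\begin{equation}
	\rho_k \coloneqq \sum_{j=1}^N e^{ik\cdot x_j} = \sum_{p \in \ZZZ^2} a_p^* a_{p-k} \;, \quad
	L_k \coloneqq (\BF + k) \setminus \BF \;, \quad
	\epsilon_k(p) \coloneqq |p|^2 - |p-k|^2 \;.
\end{equation}
The $\rho_k$ commute with each other, $\rho_k^* = \rho_{-k}$, and $\norm{\rho_k \psi_\FS}^2 = |L_k|$. Up to a constant, $\sum_{i<j} V(x_i - x_j)$ equals $\frac 12 \sum_{k \ne 0} v_k (\rho_k^* \rho_k - N)$. Therefore,
\begin{equation} \label{eq:Hcorr}
	N(H_N - E_\FS) = \HHH_0 + \frac 12 \sum_{k \in \ZZZ^2_*} v_k \big( \rho_k^* \rho_k - |L_k| \big) \;, \qquad
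	\HHH_0 \coloneqq \dG(-\Delta) - \sum_{p \in \BF} |p|^2 \;.
\end{equation}
We use this identity only when $\sum_k v_k < \infty$, or in expectation on trigonometric polynomials, where the sum is finite. Given a cutoff $R \ge 1$, we write
\begin{equation} \label{eq:W}
	\Lambda \coloneqq \{ k \in \ZZZ^2_* ~|~ |k| \le R,\ v_k > 0 \} \;, \qquad
	W \coloneqq \frac 12 \sum_{k \in \Lambda} v_k \big( \rho_k^* \rho_k - |L_k| \big) \;.
\end{equation}
Constants $C$ and the symbols $\cO$, $o$ refer to $N \to \infty$. They may depend on $V$ and on parameters held fixed in this limit, such as $R$.

With $t(y) \coloneqq \sqrt{1-y^2}$, the substitution $y = \sin\theta$ gives, for $\lambda > 0$,
\begin{equation} \label{eq:Pi}
	\Pi(\lambda) \coloneqq \int_{-1}^1 \frac{t(y)}{t(y)^2 + \lambda^2}\, \di y = \pi \Big( 1 - \frac{\lambda}{\sqrt{\lambda^2+1}} \Big) \;, \qquad
	\int_0^\infty \Pi(\lambda)\, \di\lambda = \pi \;.
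\end{equation}
Since $0 \le \Pi \le \pi$ and $-x^2/2 \le F(x) \le 0$ for $x \ge 0$, we obtain
\begin{equation} \label{eq:gamma}
	E^\RPA = \hbar\kappa \sum_{k \in \ZZZ^2_*} \gamma_k \;, \qquad
	\gamma_k \coloneqq \frac{|k|}{\pi} \int_0^\infty F\big( v_k \Pi(\lambda) \big)\, \di\lambda \in \Big[ -\frac{\pi}{2} |k| v_k^2 ,\, 0 \Big] \;.
\end{equation}

Let $P$ be the projection onto the span of $\{e_h\}_{h \in \BF}$ and let $Q \coloneqq 1-P$. The number of excited particles equals the number of holes:
\begin{equation*}
	\cN \coloneqq \sum_{p \notin \BF} a_p^* a_p = \sum_{h \in \BF} a_h a_h^* \;.
\end{equation*}
For $p \notin \BF$ and $h \in \BF$, the difference $|p|^2 - |h|^2$ is a positive integer. Evaluating on Slater determinants of plane waves, we infer that
\begin{equation} \label{eq:NleH0}
	0 \le \cN \le \HHH_0 \;.
\end{equation}
For bounded $Z$, we decompose
\begin{equation} \label{eq:decomp}
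\begin{aligned}
	\dG(Z) &= \tr(PZ) + D(Z) + \dG(QZP) + \dG(PZQ) \;, \\
	D(Z) &\coloneqq \sum_{p,q \notin \BF} \eva{e_p, Z e_q} a_p^* a_q - \sum_{h,h' \in \BF} \eva{e_h, Z e_{h'}} a_{h'} a_h^* \;.
\end{aligned}
\end{equation}
The following bounds are standard, see for instance~\cite{BPS14}.

\begin{lemma}[One-body operators] \label{lem:onebody}
Let $Z$ and $S = QSP$ be bounded. Then $D(Z)$ commutes with $\cN$, and for every $N$-particle vector $\phi$,
\begin{gather}
	\norm{D(Z)\phi} \le 2 \norm{Z} \norm{\cN\phi} \;, \qquad
	\norm{\dG(S)\phi},\ \norm{\dG(S^*)\phi} \le \norm{S}_\HS \norm{(\cN+1)^{\frac 12}\phi} \;, \label{eq:onebody} \\
	\norm{(\dG(Z) - \tr(PZ))\phi} \le 4 N^{\frac 12} \norm{Z} \norm{(\cN+1)^{\frac 12}\phi} \;. \label{eq:LLN}
\end{gather}
\end{lemma}

\begin{proof}
On the sector $\cN = n$, the two sums in $D(Z)$ are one-body operators acting on $n$ particles and on $n$ holes, respectively. Each has norm at most $n\norm{Z}$. Next, $\dG(S^*) = -\sum_{h \in \BF} a(Se_h) a_h^*$, so
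\begin{equation*}
	\norm{\dG(S^*)\phi} \le \sum_{h \in \BF} \norm{Se_h} \norm{a_h^*\phi} \le \norm{S}_\HS \norm{\cN^{\frac 12}\phi} \;.
\end{equation*}
Thus $\dG(S^*)$ maps the sector $n+1$ to the sector $n$ with norm at most $\sqrt{n+1}\,\norm{S}_\HS$, and taking adjoints gives the bound on $\dG(S)$. Finally, \eqref{eq:LLN} follows from~\eqref{eq:decomp} and~\eqref{eq:onebody}, because $\cN \le N$ and $\norm{QZP}_\HS, \norm{PZQ}_\HS \le N^{\frac 12}\norm{Z}$.
\end{proof}

With $k^\perp \coloneqq (-k_2,k_1)$, we parametrize the lune by $y_k(p) \coloneqq p \cdot k^\perp / (\kF |k|)$, which lies in $(-1,1)$ for $p \in L_k$. The next lemma is proved in Appendix~\ref{app:lune}.

\begin{lemma}[Sums over a lune] \label{lem:lune}
We have $|L_k| \le C \kF |k|$, uniformly in $k \in \ZZZ^2_*$. For fixed $k \in \ZZZ^2_*$, any interval $I \subset [-1,1]$ and any continuous $\varphi: [0,\infty) \to \RRR$,
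\begin{equation} \label{eq:lune}
	\lim_{N \to \infty} \frac{1}{\kF |k|} \sum_{p \in L_k :\, y_k(p) \in I} \varphi\Big( \frac{\epsilon_k(p)}{2\kF |k|} \Big) = \int_I \varphi(t(y))\, \di y \;.
\end{equation}
\end{lemma}

\section{A Priori Estimates}
\label{sec:apriori}

In this section and the next, we fix $R$ and a coupling constant $g \in (0,1]$. As $W$ is bounded and $\HHH_0$ has compact resolvent, $\HHH_0 + gW$ has a normalized ground state $\psi \in H^2(\TTT^{2N})$. We choose any such state and set
\begin{equation} \label{eq:K}
	E(g) \coloneqq \inf \sigma(\HHH_0 + gW) \;, \qquad K \coloneqq \HHH_0 + gW - E(g) \;,
\end{equation}
so that $K \ge 0$ and $K\psi = 0$. All operators that we commute with $K$ preserve $H^2(\TTT^{2N})$.

\begin{lemma}[A priori bounds] \label{lem:apriori}
For every $l \in \Lambda$,
\begin{equation} \label{eq:apriori}
	\norm{\rho_l \psi}^2 \le C\kF \;, \qquad
	\norm{(\cN+1)^{\frac 12} \psi}^2 \le C\kF \;, \qquad
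	\norm{(\cN+1)^{\frac 12} \rho_l \psi}^2 \le C\kF^2 \;.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\psi_\FS$ shows $E(g) \le 0$. Since $\HHH_0 \ge 0$ and $g > 0$, it follows that $\eva{\psi, W\psi} \le 0$, that is,
\begin{equation*}
	\sum_{l \in \Lambda} v_l \norm{\rho_l\psi}^2 \le \sum_{l \in \Lambda} v_l |L_l| \le C\kF \;.
\end{equation*}
This gives the first bound. From $W \ge -C\kF$, $E(g) \le 0$ and~\eqref{eq:NleH0} we get
\begin{equation} \label{eq:NleK}
	\cN + 1 \le K + C\kF \;,
\end{equation}
which gives the second. For the third, we use that $\rho_l$ commutes with $W$. This yields the $f$-sum rule
\begin{equation*}
	\eva{\rho_l\psi, K\rho_l\psi} + \eva{\rho_{-l}\psi, K\rho_{-l}\psi}
	= \eva{\psi, [\rho_{-l}, [\HHH_0, \rho_l]]\psi} = 2N|l|^2 \;.
\end{equation*}
Both terms on the left are non-negative, so each is at most $C\kF^2$. It remains to take the expectation of~\eqref{eq:NleK} in $\rho_l\psi$ and to insert the first bound.
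\end{proof}

\section{Linearizing the Equation of Motion}
\label{sec:response}

Fix $k \in \Lambda$ and $\lambda > 0$, and let $\omega \coloneqq 2\kF|k|\lambda$. The \emph{density response} of $\psi$ at imaginary frequency and its free counterpart are
\begin{equation} \label{eq:chi}
	\chi_k(\lambda) \coloneqq \sum_{\pm} \Big\langle \rho_{\pm k}\psi, \frac{K}{K^2 + \omega^2}\, \rho_{\pm k}\psi \Big\rangle \ge 0 \;, \qquad
	\chi^0_k(\lambda) \coloneqq \sum_{p \in L_k} \frac{2\epsilon_k(p)}{\epsilon_k(p)^2 + \omega^2} \ge 0 \;.
\end{equation}
We relate them by means of the operator
\begin{equation}
	A \coloneqq \sum_{p \in \ZZZ^2} f(p)\, a_p^* a_{p-k} \;, \qquad f(p) \coloneqq \frac{1}{\epsilon_k(p) - i\omega} \;.
\end{equation}
It is essential that the sum runs over all of $\ZZZ^2$ and not only over the lune.

\begin{lemma}[Equation of motion] \label{lem:eom}
We have
\begin{equation} \label{eq:eom}
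	[K,A] - i\omega A = \big( 1 + g v_k \chi_k^0(\lambda) \big) \rho_k + \cE \;, \qquad \norm{\cE\psi} + \norm{\cE^*\psi} \le C \;,
\end{equation}
as well as $\eva{\psi, [\rho_{-k},A]\psi} = \chi_k^0(\lambda) + \cO(\kF^{-\frac 12})$.
\end{lemma}

\begin{proof}
By the choice of $f$, we have $[\HHH_0, A] - i\omega A = \rho_k$. For $l \in \Lambda$,
\begin{equation*}
	[\rho_{-l}, A] = \dG(Z_l) \;, \qquad Z_l \coloneqq \sum_{p \in \ZZZ^2} \big( f(p+l) - f(p) \big) |e_p\rangle\langle e_{p+l-k}| \;.
\end{equation*}
Since $|f| \le \omega^{-1}$ and $\epsilon_k(p+l) - \epsilon_k(p) = 2k\cdot l$, we obtain the key bound
\begin{equation} \label{eq:Zl}
	\norm{Z_l} \le 2|k||l|\,\omega^{-2} \le C N^{-1} \;.
\end{equation}
The trace $\tr(PZ_l)$ vanishes unless $l = k$. The map $p \mapsto k-p$ sends $L_k$ onto $\BF \setminus (\BF + k)$ and reverses the sign of $\epsilon_k$, so
\begin{equation*}
	\tr(PZ_k) = \sum_{p \in \BF + k} f(p) - \sum_{p \in \BF} f(p) = \sum_{p \in L_k} \big( f(p) - f(k-p) \big) = \chi_k^0(\lambda) \;.
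\end{equation*}
Hence $[\rho_{-l}, A] = \delta_{k,l}\chi_k^0(\lambda) + X_l$ with $X_l \coloneqq \dG(Z_l) - \tr(PZ_l)$. Using the symmetry $l \mapsto -l$, we find
\begin{equation*}
	[W,A] = \frac 12 \sum_{l \in \Lambda} v_l \big( \rho_l [\rho_{-l},A] + [\rho_{-l},A]\rho_l \big)
	= v_k \chi_k^0(\lambda) \rho_k + \frac 12 \sum_{l \in \Lambda} v_l \big( 2X_l\rho_l + [\rho_l, X_l] \big) \;.
\end{equation*}
This is the identity in~\eqref{eq:eom}, with
\begin{equation*}
	\cE = \frac g2 \sum_{l \in \Lambda} v_l \big( 2X_l\rho_l + [\rho_l, X_l] \big) \;, \qquad
	\cE^* = \frac g2 \sum_{l \in \Lambda} v_l \big( 2X_l^*\rho_{-l} + [\rho_{-l}, X_l^*] \big) \;.
\end{equation*}
The commutator $[\rho_l, X_l] = \dG([e^{il\cdot x}, Z_l])$ has norm at most $2N\norm{Z_l} \le C$, and so does $[\rho_{-l}, X_l^*]$. By~\eqref{eq:LLN} and~\eqref{eq:Zl},
\begin{equation*}
	\norm{X_l\phi} + \norm{X_l^*\phi} \le C\kF^{-1} \norm{(\cN+1)^{\frac 12}\phi} \qquad \text{for all } \phi \;.
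\end{equation*}
We now insert Lemma~\ref{lem:apriori}. The choice $\phi = \rho_{\pm l}\psi$ gives $\norm{\cE\psi} + \norm{\cE^*\psi} \le C$. The choice $\phi = \psi$ gives $\norm{X_k\psi} \le C\kF^{-\frac 12}$, which proves the last claim.
\end{proof}

\begin{lemma}[RPA response] \label{lem:response}
For every $k \in \Lambda$ and $\lambda > 0$,
\begin{equation} \label{eq:response}
	\lim_{N \to \infty} \chi_k(\lambda) = \frac{\Pi(\lambda)}{1 + g v_k \Pi(\lambda)} \;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu \coloneqq 1 + g v_k \chi_k^0(\lambda) \ge 1$ and $G \coloneqq (K - i\omega)^{-1}$, so that $\norm{G} \le \omega^{-1} \le C\kF^{-1}$. Applying~\eqref{eq:eom} and its adjoint to $\psi$ and using $K\psi = 0$, we get
\begin{equation*}
	A\psi = G(\mu\rho_k + \cE)\psi \;, \qquad A^*\psi = -G(\mu\rho_{-k} + \cE^*)\psi \;.
\end{equation*}
We insert these formulas into
\begin{equation*}
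	\eva{\psi, [\rho_{-k},A]\psi} = \eva{\rho_k\psi, A\psi} - \eva{A^*\psi, \rho_{-k}\psi}
\end{equation*}
and take real parts. Since $\frac 12 (G + G^*) = K(K^2+\omega^2)^{-1}$, the terms containing $\mu$ add up to $\mu\chi_k(\lambda)$. Those containing $\cE$ or $\cE^*$ are bounded by $C\kF^{-1}\norm{\rho_{\pm k}\psi} \le C\kF^{-\frac 12}$. Thus, by the last claim of Lemma~\ref{lem:eom},
\begin{equation*}
	\chi_k^0(\lambda) = \big( 1 + g v_k \chi_k^0(\lambda) \big) \chi_k(\lambda) + \cO(\kF^{-\frac 12}) \;.
\end{equation*}
Finally, $\chi_k^0(\lambda) \to \Pi(\lambda)$ by~\eqref{eq:lune} with $\varphi(s) = s/(s^2+\lambda^2)$.
\end{proof}

\section{Polynomial Trial States}
\label{sec:trial}

\subsection{Construction of the States}

For $k \in \ZZZ^2_*$ and $u: L_k \to \RRR$, we define the pair operators
\begin{equation}
	b_k^*(u) \coloneqq \sum_{p \in L_k} u(p)\, a_p^* a_{p-k} \;, \qquad b_k(u) \coloneqq b_k^*(u)^* \;, \qquad b_k \coloneqq b_k(1) \;.
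\end{equation}
The $b_k^*(u)$ commute with each other and raise $\cN$ by one, and $b_k(u)\psi_\FS = 0$. We have $b_k^*(u) = \dG(S)$, where $S = QSP$ satisfies $\norm{S} = \norm{u}_\infty$ and $\norm{S}_\HS = \norm{u}_2$. If also $b_l^*(u') = \dG(S')$, then $[b_k(u), b_l^*(u')] = \dG(Z)$ with the block diagonal operator $Z = S^*S' - S'S^*$. So~\eqref{eq:decomp} gives
\begin{equation} \label{eq:CCR}
	[b_k(u), b_l^*(u')] = \delta_{k,l}\eva{u,u'} + D(Z) \;, \qquad \norm{Z} \le \norm{u}_\infty \norm{u'}_\infty \;.
\end{equation}

Fix $R$ and an integer $M \ge 1$, and divide $[-1,1]$ into disjoint intervals $I_1, \dots, I_M$ of length $2/M$. Let $t_j > 0$ be the mean of $t(y)$ over $I_j$. For $k \in \Lambda$, set $L_{k,j} \coloneqq \{ p \in L_k ~|~ y_k(p) \in I_j \}$. By Lemma~\ref{lem:lune}, these sets are non-empty for large $N$, and the mean $\bar\epsilon_{k,j}$ of $\epsilon_k$ over $L_{k,j}$ satisfies
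\begin{equation} \label{eq:bins}
	\kF^{-1} |L_{k,j}| \to 2|k|/M \;, \qquad \kF^{-1} \bar\epsilon_{k,j} \to 2|k|t_j \;.
\end{equation}
We put $u_{k,j} \coloneqq |L_{k,j}|^{-\frac 12} \mathbf 1_{L_{k,j}}$ and $c_{k,j}^* \coloneqq b_k^*(u_{k,j})$. Note that $\norm{u_{k,j}}_\infty \le C\kF^{-\frac 12}$.

The bosonic counterpart is the space of complex polynomials in variables $z_{k,j}$, with $k \in \Lambda$ and $1 \le j \le M$. It carries the Fock inner product, for which $\norm{1} = 1$ and multiplication by $z_{k,j}$ is adjoint to $\partial_{k,j} \coloneqq \partial/\partial z_{k,j}$. To a polynomial $\Phi$ that does not depend on $N$, we associate the $N$-particle vector
\begin{equation}
	J\Phi \coloneqq \Phi(c^*)\psi_\FS \;,
\end{equation}
obtained by substituting $c_{k,j}^*$ for $z_{k,j}$. It lies in the subspace $\cN \le \deg\Phi$, and $\norm{J\Phi} \le C$ by~\eqref{eq:onebody}. In this section, constants may depend on $M$ and on the polynomials.

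\begin{lemma}[Pair annihilators act as derivatives] \label{lem:J}
Let $\Phi$ and $\Xi$ be polynomials. Uniformly in $k \in \ZZZ^2_*$ and $u: L_k \to \RRR$,
\begin{equation} \label{eq:derivative}
	\Big\lVert b_k(u) J\Phi - \sum_{j=1}^M \eva{u, u_{k,j}} J\partial_{k,j}\Phi \Big\rVert \le C\kF^{-\frac 12}\norm{u}_\infty \;,
\end{equation}
where the sum is absent if $k \notin \Lambda$. Moreover, $\eva{J\Phi, J\Xi} \to \eva{\Phi,\Xi}$ as $N \to \infty$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is a monomial. Commute $b_k(u)$ to the right until it annihilates $\psi_\FS$. The scalar terms in~\eqref{eq:CCR} produce the sum in~\eqref{eq:derivative}. Each of the $\deg\Phi$ remaining terms contains one factor $D(Z)$ with $\norm{Z} \le C\kF^{-\frac 12}\norm{u}_\infty$, and otherwise only factors $c^*$. All factors act on vectors with $\cN \le \deg\Phi$, so~\eqref{eq:onebody} proves~\eqref{eq:derivative}.

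The second claim is exact for $\Phi = 1$. It follows for all monomials by induction on the degree, since~\eqref{eq:derivative} with $u = u_{k,j}$ gives
\begin{equation*}
	\eva{Jz_{k,j}\Phi, J\Xi} = \eva{J\Phi, c_{k,j}J\Xi} = \eva{J\Phi, J\partial_{k,j}\Xi} + \cO(\kF^{-1}) \;. \qedhere
\end{equation*}
\end{proof}

\subsection{Energy of the States}

On polynomials, we define the effective Hamiltonian
\begin{equation} \label{eq:heff}
	h_\eff \coloneqq \sum_{k \in \Lambda} |k| \Big( 2\sum_{j=1}^M t_j z_{k,j}\partial_{k,j} + v_k (r_k^* r_k - 1) \Big) \;, \qquad
	r_k \coloneqq \frac{1}{\sqrt M} \sum_{j=1}^M ( z_{k,j} + \partial_{-k,j} ) \;.
\end{equation}

\begin{lemma}[Energy of a polynomial state] \label{lem:trial_energy}
Assume that $\sum_k |k| v_k^2 < \infty$, and let $\Phi$ be an even polynomial. Then
\begin{equation}
	\limsup_{N \to \infty} \frac{N}{\kF} \eva{J\Phi, (H_N - E_\FS) J\Phi} \le \eva{\Phi, h_\eff\Phi} \;.
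\end{equation}
\end{lemma}

\begin{proof}
We write $\phi \coloneqq J\Phi$ and go through the terms of~\eqref{eq:Hcorr}.

\medskip

\textbf{Kinetic energy.} We have $\HHH_0\psi_\FS = 0$ and $[\HHH_0, c_{k,j}^*] = b_k^*(\epsilon_k u_{k,j})$, and the latter operator commutes with every $c^*$. Hence $\HHH_0\phi = \sum_{k,j} b_k^*(\epsilon_k u_{k,j}) J\partial_{k,j}\Phi$. As $\norm{\epsilon_k u_{k,j}}_\infty \le C\kF^{\frac 12}$, Lemma~\ref{lem:J} and~\eqref{eq:bins} yield
\begin{equation*}
	\kF^{-1}\eva{\phi, \HHH_0\phi} = \kF^{-1} \sum_{k,j} \bar\epsilon_{k,j} \norm{J\partial_{k,j}\Phi}^2 + \cO(\kF^{-1})
	\;\longrightarrow\; \sum_{k,j} 2|k|t_j \norm{\partial_{k,j}\Phi}^2 \;.
\end{equation*}

\textbf{Case $k \in \Lambda$.} By~\eqref{eq:decomp} and~\eqref{eq:onebody}, we have, uniformly in $k \in \ZZZ^2_*$,
\begin{equation} \label{eq:rho_split}
	\rho_k = b_k^* + b_{-k} + D(e^{ik\cdot x}) \;, \qquad \norm{D(e^{ik\cdot x})\phi} \le C \;.
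\end{equation}
For $k \in \Lambda$, we have $b_k^* = \sum_j |L_{k,j}|^{\frac 12} c_{k,j}^*$. Together with~\eqref{eq:derivative} for $b_{-k}$ and with~\eqref{eq:bins}, this shows that $\kF^{-\frac 12}\rho_k\phi - \sqrt{2|k|}\, Jr_k\Phi \to 0$ in norm. Since $\kF^{-1}|L_k| \to 2|k|$, we conclude that
\begin{equation*}
	\frac{v_k}{2\kF} \big( \norm{\rho_k\phi}^2 - |L_k|\norm{\phi}^2 \big) \;\longrightarrow\; |k| v_k \big( \norm{r_k\Phi}^2 - \norm{\Phi}^2 \big) \;.
\end{equation*}
These limits and the kinetic one add up to $\eva{\Phi, h_\eff\Phi}$.

\medskip

\textbf{Case $k \notin \Lambda$.} Here all constants are uniform in $k$. By~\eqref{eq:derivative}, $\norm{b_{\pm k}\phi} \le C\kF^{-\frac 12}$. Then~\eqref{eq:CCR} and~\eqref{eq:onebody} imply
\begin{equation*}
	\norm{b_k^*\phi}^2 \le |L_k|\norm{\phi}^2 + C \le C\kF|k| \;.
\end{equation*}
Because $\Phi$ is even, $(b_k^* + b_{-k})\phi$ lies in the sectors with odd $\cN$ and $D(e^{ik\cdot x})\phi$ in those with even $\cN$. The two vectors are orthogonal, so~\eqref{eq:rho_split} gives
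\begin{equation*}
	\norm{\rho_k\phi}^2 - |L_k|\norm{\phi}^2 \le C + 2\norm{b_k^*\phi}\norm{b_{-k}\phi} \le C|k|^{\frac 12} \;.
\end{equation*}
The left side vanishes for $|k| \ge 2(\kF + R)$. Indeed, in that case $|L_k| = N$, while $\rho_k^*\rho_k - N = \sum_{i \ne j} e^{ik\cdot(x_i - x_j)}$ has zero expectation, since all momenta occupied in $\phi$ satisfy $|p| < \kF + R$. This leaves $\cO(\kF^2)$ values of $k$. For any fixed $R'$, the Cauchy--Schwarz inequality therefore bounds the total contribution to~\eqref{eq:Hcorr} from above by
\begin{equation*}
	C \sum_{0 < |k| < 2(\kF+R)} v_k |k|^{\frac 12} \le C \sum_{0 < |k| \le R'} v_k |k|^{\frac 12} + C\kF \Big( \sum_{|k| > R'} |k| v_k^2 \Big)^{\frac 12} \;,
\end{equation*}
with $C$ independent of $R'$. We divide by $\kF$, let $N \to \infty$ and then $R' \to \infty$. The right side tends to zero, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
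\label{sec:proof}

We first compute the ground state energy of $h_\eff$, which is needed only for the upper bound. We then prove the two bounds.

\subsection{Evaluation of the Trace}

\begin{lemma}[Energy of the oscillators] \label{lem:trace}
Let $\Pi_M(\lambda) \coloneqq \frac 2M \sum_{j=1}^M t_j/(t_j^2 + \lambda^2)$. Then
\begin{equation} \label{eq:trace}
	\inf_{\Phi \ne 0 \textnormal{ even}} \frac{\eva{\Phi, h_\eff\Phi}}{\norm{\Phi}^2}
	= \sum_{k \in \Lambda} \frac{|k|}{\pi} \int_0^\infty F\big( v_k\Pi_M(\lambda) \big)\, \di\lambda \;.
\end{equation}
\end{lemma}

\begin{proof}
From each pair $\pm k \in \Lambda$ choose one representative $k$, and make the unitary substitution $z_{\pm k,j} = (\zeta_{k,j} \pm i\zeta_{-k,j})/\sqrt 2$. We pass to the Schr\"odinger representation, in which $\zeta = (q - \partial_q)/\sqrt 2$ and $\partial_\zeta = (q + \partial_q)/\sqrt 2$ for each variable. Even polynomials become the finite linear combinations of even Hermite functions on $\RRR^{M|\Lambda|}$, and $r_{\pm k} = M^{-\frac 12}\sum_j (q_{k,j} \pm iq_{-k,j})$. Therefore $h_\eff = \sum_{k \in \Lambda} |k| h_k$, where
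\begin{equation*}
	h_k = \sum_{j=1}^M t_j \big( -\partial_{q_{k,j}}^2 + q_{k,j}^2 - 1 \big) + \frac{2v_k}{M} \Big( \sum_{j=1}^M q_{k,j} \Big)^2 - v_k \;.
\end{equation*}
The ground state of this system of oscillators is a centered Gaussian. Its Hermite expansion contains only even terms and converges in Schwartz space. So the infimum in~\eqref{eq:trace} equals $\sum_{k \in \Lambda} |k| \inf\sigma(h_k)$.

Let $\tau \coloneqq \operatorname{diag}(t_1,\dots,t_M)$ and $w_j \coloneqq \sqrt{2t_j/M}$. After the rescaling $q_{k,j} = \sqrt{t_j}\, s_j$, we have $h_k = -\Delta_s + s\cdot(\tau^2 + v_k ww^T)s - \tr\tau - v_k$, whence
\begin{equation*}
	\inf\sigma(h_k) = \tr\sqrt{\tau^2 + v_k ww^T} - \tr\tau - v_k
	= \frac 1\pi \int_0^\infty \log\frac{\det(\tau^2 + v_k ww^T + \lambda^2)}{\det(\tau^2 + \lambda^2)}\, \di\lambda - v_k \;.
\end{equation*}
Here we applied $\int_0^\infty \log\frac{\alpha^2+\lambda^2}{\beta^2+\lambda^2}\, \di\lambda = \pi(\alpha - \beta)$, valid for $\alpha,\beta > 0$, to the eigenvalues. The ratio of determinants equals $1 + v_k\, w\cdot(\tau^2+\lambda^2)^{-1}w = 1 + v_k\Pi_M(\lambda)$. Since $\int_0^\infty \Pi_M\, \di\lambda = \pi$, the claim follows.
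\end{proof}

\subsection{Lower Bound}

\begin{prop} \label{prop:lower}
If $\hat V(k) = \hat V(-k) \ge 0$ and $\sum_k |k|\hat V(k) < \infty$, then
\begin{equation}
	\liminf_{N \to \infty} \frac{N}{\kF}(E_\GS - E_\FS) \ge \sum_{k \in \ZZZ^2_*} \gamma_k \;.
\end{equation}
\end{prop}

\begin{proof}
We fix $R$ and drop the non-negative operators $v_k\rho_k^*\rho_k$ with $|k| > R$ from~\eqref{eq:Hcorr}. With $E(g)$ as in~\eqref{eq:K}, Lemma~\ref{lem:lune} gives
\begin{equation} \label{eq:truncation}
	N(E_\GS - E_\FS) \ge E(1) - C\kF \sum_{|k| > R} |k| v_k \;,
\end{equation}
with $C$ independent of $R$. The function $E(g)$ is concave and Lipschitz on $[0,1]$, and $E(0) = 0$. So $E(1) = \int_0^1 E'(g)\, \di g$. For all $g \in (0,1)$ outside a countable set, the derivative $E'(g)$ exists for every $N$. For such $g$ and any normalized ground state $\psi$, the variational inequality $E(g') \le E(g) + (g'-g)\eva{\psi, W\psi}$ implies the Hellmann--Feynman formula
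\begin{equation} \label{eq:HF}
	E'(g) = \eva{\psi, W\psi} = \frac 12 \sum_{k \in \Lambda} v_k \big( \norm{\rho_k\psi}^2 - |L_k| \big) \;.
\end{equation}

The integral $\int_0^\infty s/(s^2+\omega^2)\, \di\omega$ equals $\pi/2$ for $s > 0$ and vanishes for $s = 0$. We apply this to~\eqref{eq:chi} through the spectral theorem for $K \ge 0$. With $\di\omega = 2\kF|k|\, \di\lambda$ and $\norm{\rho_{-k}\psi} = \norm{\rho_k\psi}$, we obtain
\begin{equation*}
	\norm{\rho_k\psi}^2 \ge \frac{2\kF|k|}{\pi} \int_0^\infty \chi_k(\lambda)\, \di\lambda \;.
\end{equation*}
As $\chi_k \ge 0$, Fatou's lemma and Lemma~\ref{lem:response} apply to this integral. Moreover, $\kF^{-1}|L_k| \to 2|k| = \frac{2|k|}{\pi}\int_0^\infty \Pi\, \di\lambda$ by~\eqref{eq:lune} and~\eqref{eq:Pi}. Hence
\begin{equation*}
	\liminf_{N \to \infty} \frac{E'(g)}{\kF} \ge \sum_{k \in \Lambda} \frac{|k|}{\pi} \int_0^\infty \Big( \frac{v_k\Pi(\lambda)}{1 + g v_k\Pi(\lambda)} - v_k\Pi(\lambda) \Big) \di\lambda \;.
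\end{equation*}
The integrand is non-positive and equals $\partial_g F(g v_k\Pi(\lambda))$. By~\eqref{eq:HF}, we have $E'(g) \ge -C\kF$ uniformly in $g$, so we may use Fatou's lemma once more, now in $g$. This gives $\liminf_{N} \kF^{-1}E(1) \ge \sum_{k \in \Lambda}\gamma_k$. We insert this into~\eqref{eq:truncation} and let $R \to \infty$.
\end{proof}

\subsection{Upper Bound}

\begin{prop} \label{prop:upper}
If $\hat V(k) = \hat V(-k) \ge 0$ and $\sum_k |k|\hat V(k)^2 < \infty$, then
\begin{equation}
	\limsup_{N \to \infty} \frac{N}{\kF}(E_\GS - E_\FS) \le \sum_{k \in \ZZZ^2_*} \gamma_k \;.
\end{equation}
\end{prop}

\begin{proof}
Fix $R$, $M$ and an even polynomial $\Phi \ne 0$, and use $J\Phi/\norm{J\Phi}$ as a trial state. By Lemmas~\ref{lem:J} and~\ref{lem:trial_energy}, the left side is at most $\eva{\Phi, h_\eff\Phi}/\norm{\Phi}^2$. Optimizing over $\Phi$ with Lemma~\ref{lem:trace}, we get
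\begin{equation*}
	\limsup_{N \to \infty} \frac{N}{\kF}(E_\GS - E_\FS) \le \sum_{k \in \Lambda} \frac{|k|}{\pi} \int_0^\infty F\big( v_k\Pi_M(\lambda) \big)\, \di\lambda \;.
\end{equation*}
For $\lambda > 0$, the quantity $\Pi_M(\lambda)$ is a Riemann sum for the integral defining $\Pi(\lambda)$ in~\eqref{eq:Pi}. Since $F \le 0$, Fatou's lemma shows that the limit superior of the right side as $M \to \infty$ is at most $\sum_{k \in \Lambda}\gamma_k$. Letting $R \to \infty$ concludes the proof.
\end{proof}

\appendix

\section{Lattice Sums over a Lune}
\label{app:lune}

As in~\cite{BNPSS20,CL26}, we count the points of $L_k$ along lines parallel to $k$.

\begin{proof}[Proof of Lemma~\ref{lem:lune}]
Decompose $\ZZZ^2$ into chains $p + \ZZZ k$. The function $y_k$ is constant on each chain. The sublattice generated by $k$ and $k^\perp$ has index $|k|^2$. So the chains fall into $|k|^2$ families, each consisting of the translates of one chain by multiples of $k^\perp$. Within a family, $y_k$ runs through an arithmetic progression of step $|k|/\kF$.

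Only chains with $y \coloneqq y_k \in (-1,1)$ can meet $L_k$. On such a chain, let $r \coloneqq \kF t(y)$ and $s \coloneqq p\cdot k/|k|$, so that $s$ advances in steps of $|k|$. The condition $p \in L_k$ reads $\bigl| s - |k| \bigr| < r \le |s|$. It forces $s > 0$, and hence
\begin{equation} \label{eq:chain}
	r \le s < r + |k| \;.
\end{equation}
Exactly one point of the chain satisfies~\eqref{eq:chain}, and this point does lie in $L_k$ if $2r > |k|$. In particular, $|L_k| \le |k|^2(2\kF/|k| + 1)$. This proves the first claim for $|k| \le \kF$. For $|k| > \kF$, we use $|L_k| \le N \le C\kF|k|$.

Now fix $k$. The condition $2r > |k|$ fails only if $1 - y^2 \le |k|^2/(4\kF^2)$, which concerns $\cO(1)$ chains. By~\eqref{eq:chain}, the energy $\epsilon_k(p) = 2|k|s - |k|^2$ differs from $2\kF|k|\,t(y)$ by at most $|k|^2$. Up to an error $o(1)$, the normalized sum in~\eqref{eq:lune} is therefore the average of $|k|^2$ Riemann sums of mesh $|k|/\kF$ for $\int_I \varphi(t(y))\, \di y$.
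\end{proof}

\end{document}
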